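\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\ok}{\overline{\kappa}_n}
\newcommand{\cL}{\mathcal L_n}
\newcommand{\fL}{\mathfrak L_n}
\newcommand{\cB}{\mathcal B}

\title{Global jump filters and realized volatility:\\ a short proof of the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Summary.}
The global realized volatility of Inatsugu and Yoshida estimates integrated volatility after discarding, or Winsorizing, the largest normalized increments of a semimartingale with jumps. We give a short proof of their theorem on its rate of convergence in $L^p$. The order statistics enter only through one deterministic inequality, which is proved by counting. This inequality covers the trimmed estimator, the Winsorized estimator and the local estimator of spot volatility. The rest of the argument consists of routine moment bounds. We also give a short proof of asymptotic mixed normality for a moving threshold.

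\section{Introduction}

On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ carrying a standard Wiener process $w$, consider the real-valued process
\begin{equation}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dw_s+J_t\qquad(t\in[0,T]).
\end{equation}
The coefficients $b$ and $\sigma$ are c\`adl\`ag and adapted, and $J$ is a sum of finitely many jumps. The process is observed at the times $t_j=jh$, where $h=T/n$ and $0\le j\le n$, and the quantity to be estimated is
\[
\Theta=\int_0^T\sigma_t^2\,dt .
\]

The usual protections against jumps look at a few increments at a time. Barndorff-Nielsen and Shephard \cite{BS} and Andersen et al.\ \cite{ADS} combine neighbouring increments. Shimizu and Yoshida \cite{SY} and Mancini \cite{M} compare each increment with a preset threshold. Christensen et al.\ \cite{COP} use quantiles within short blocks. The global jump filter of Inatsugu and Yoshida \cite{IY1} instead ranks all the normalized increments and removes a proportion $\alpha$ from the top.

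In \cite{IY2}, they built from this filter the global realized volatility (GRV) and its Winsorized version (WGRV). Their main result for fixed $\alpha$ \cite[Theorems 4.11 and 4.12]{IY2} says that both estimators have error $O(n^{-\beta_0})$ in every $L^p$, for all
\[
\beta_0<\min\{\gamma_0,\tfrac12-\xi\}.
\]
Here $n^{-\gamma_0}$ is the accuracy of the normalization, and $n^\xi$ bounds the number of increments containing a jump. Their proof, the only one we know, moves from the filter to one based on the ranks of the Brownian increments, and from there to a fixed threshold. It takes nine lemmas, several of them imported from \cite{IY1}. It also needs an estimate for spacings of Gaussian order statistics, exceptional events, and a hierarchy of auxiliary exponents. The WGRV requires a further argument, and the local estimator of spot volatility requires a second series of lemmas.

We prove the same result from one pathwise inequality, Lemma \ref{filter}, and the standard moment bounds of Lemma \ref{mom}. No result of \cite{IY1,IY2} is used.

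The estimators are defined in Section \ref{s2}. Section \ref{s3} contains the two lemmas and applies them to spot volatility. The main theorem is proved in Section \ref{s4}, and depends only on these two lemmas. Section \ref{s5} treats the moving threshold, and Section \ref{s6} the case of constant volatility.

We end with a word on the method and its sources. We never compare the ranks of two samples. The observed threshold is located directly by counting, and the filter can then differ from the fixed Brownian threshold only on contaminated indices and in a thin band. The comparison with that fixed threshold comes from \cite{IY1,IY2}, where counting is used to locate the order statistics of the Brownian increments. Bracketing a quantile of a \emph{contaminated} sample by counting is familiar from the theory of trimmed means; see Lugosi and Mendelson \cite[Section 2.1]{LM}. Johansen and Nielsen \cite{JN} study trimmed residuals through empirical distribution functions. Gonz\'alez C\'azares and Jaramillo \cite{GJ} obtain deterministic error bounds for a different order-statistic estimator of a constant scale. Our contribution is an inequality of this type that bounds the sum of the \emph{absolute} errors, so that arbitrary anticipating weights can be inserted afterwards.

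\section{The trimmed and the Winsorized estimator}\label{s2}

Write $I_n=\{1,\dots,n\}$ and $\Delta_jU=U_{t_j}-U_{t_{j-1}}$. The $s$-th smallest of the numbers $u_j$ is denoted by $u_{(s)}$. Let $\zeta$ be a standard normal variable and $F$ the distribution function of $\zeta^2$. For $\alpha\in(0,1)$, put
\[
c(\alpha)=F^{-1}(1-\alpha),\qquad
q(\alpha)=E\big[\zeta^21_{\{\zeta^2\le c(\alpha)\}}\big],\qquad
{\sf w}(\alpha)=E\big[\zeta^2\wedge c(\alpha)\big].
\]
Given positive random variables $S_{n,j-1}$ $(j\in I_n)$, not necessarily adapted, set
\[
V_j=S_{n,j-1}^{-1/2}|\Delta_jX|,\qquad
s_n(\alpha)=\lfloor n(1-\alpha)\rfloor,\qquad
K_{n,j}=1_{\{|\Delta_jX|\le n^{-1/4}\}}.
\]
The {\bf GRV} and the {\bf WGRV} of \cite{IY2} are
\begin{align*}
\mathbb V_n(\alpha)&=q(\alpha)^{-1}\sum_{j\in I_n}|\Delta_jX|^2\,1_{\{V_j<V_{(s_n(\alpha))}\}}K_{n,j},\\
\mathbb W_n(\alpha)&={\sf w}(\alpha)^{-1}\sum_{j\in I_n}\big\{|\Delta_jX|\wedge\big(S_{n,j-1}^{1/2}V_{(s_n(\alpha))}\big)\big\}^2K_{n,j}.
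\end{align*}
We treat them together by means of a parameter $\theta$, equal to $0$ for trimming and to $1$ for Winsorization. With $c=c(\alpha)$, let
\[
\psi(z)=z1_{\{z\le c\}}+\theta c\,1_{\{z>c\}}\quad(z\ge0),\qquad \mu=E[\psi(\zeta^2)].
\]
Thus $\mu=q(\alpha)$ if $\theta=0$, and $\mu={\sf w}(\alpha)$ if $\theta=1$.

\section{Filtering lemma and the local-global filter}\label{s3}

\subsection{A pathwise filtering lemma}

For numbers $z_1,\dots,z_m$, write $F_z(u)=m^{-1}\#\{j;\ z_j\le u\}$ and $D_z=\sup_u|F_z(u)-F(u)|$. A maximum over the empty set is $0$.

\begin{lemma}\label{filter}
Let $y_1,\dots,y_m$ and $z_1,\dots,z_m$ be nonnegative numbers. Let $\cB\subset\{1,\dots,m\}$, $s\in\{1,\dots,m\}$ and $\tau=y_{(s)}$. Suppose that the numbers $v_j$ satisfy
\begin{equation}\label{v}
0\le v_j\le y_j,\qquad v_j=y_j\ \text{ if }y_j<\tau,\qquad v_j=\theta\tau\ \text{ if }y_j>\tau .
\end{equation}
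Put $z^*=\max_jz_j$ and
\[
\rho=\max_{j\notin\cB}|y_j-z_j|+\frac{\#\cB}{m}+D_z+\Big|\frac sm-(1-\alpha)\Big| .
\]
Then, for a constant $C$ depending only on $\alpha$,
\[
\frac1m\sum_{j\notin\cB}|v_j-\psi(z_j)|\le C(1+z^*)\rho .
\]
\end{lemma}

\begin{proof}
Note that $\rho\ge D_z>0$. For $j\notin\cB$, both $v_j$ and $\psi(z_j)$ lie in $[0,z_j+\rho]$, so
\begin{equation}\label{crude}
|v_j-\psi(z_j)|\le z^*+\rho .
\end{equation}
This proves the lemma when $\rho$ exceeds any fixed $\rho_0\in(0,1]$. We may therefore assume $\rho\le\rho_0$, with $\rho_0$ small and depending only on $\alpha$. The function $F$ is smooth near $c$, and $F'(c)>0$. Hence, with $A=2/F'(c)$,
\[
F(c-A\rho)<1-\alpha-\rho,\qquad F(c+A\rho)>1-\alpha+\rho .
\]
Let $\eta=(A+1)\rho$. Since $|y_j-z_j|\le\rho$ outside $\cB$, counting gives
\begin{align*}
F_y(c-\eta)&\le F(c-A\rho)+D_z+\#\cB/m<s/m,\\
F_y(c+\eta)&\ge F(c+A\rho)-D_z-\#\cB/m>s/m .
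\end{align*}
Therefore $c-\eta<\tau\le c+\eta$.

Now let $j\notin\cB$. If $z_j\le c-\eta-\rho$, then $y_j<\tau$ and $|v_j-\psi(z_j)|=|y_j-z_j|\le\eta$. If $z_j>c+\eta+\rho$, then $y_j>\tau$ and $|v_j-\psi(z_j)|=\theta|\tau-c|\le\eta$. The remaining indices form a proportion at most
\[
F(c+\eta+\rho)-F(c-\eta-\rho)+2D_z\le C'\rho ,
\]
where $C'$ depends only on $\alpha$. Using (\ref{crude}) for these indices, we bound the average by $\eta+C'\rho(z^*+1)$.
\end{proof}

\subsection{Moment estimates}

As in \cite{IY2}, assume that $\sigma$ has finitely many jumps, and put $\wt\sigma=\sigma-\sum_{s\le\cdot}\Delta\sigma_s$ and $\wt X=X-J$. Let
\[
\fL=\{j\in I_n;\ J\text{ or }\sigma\text{ jumps in }(t_{j-1},t_j]\}.
\]
The processes may depend on $n$, so that the number of jumps can diverge. The bounds in the conditions are then understood to be uniform in $n$.

\begin{description}
\item[{[G1]}] For every $p>1$:

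(i) $\sup_t\|\sigma_t\|_p<\infty$, and $\|\wt\sigma_t-\wt\sigma_s\|_p\le C(p)|t-s|^{1/2}$ for $s,t\in[0,T]$;

(ii) $\sup_t\|b_t\|_p<\infty$;

(iii) $\sigma_t\ne0$ a.s.\ for each $t$, and $\sup_t\|\sigma_t^{-1}\|_p<\infty$.
\end{description}

For random variables $A_{n,i}$ and positive numbers $a_n$, we write
\[
A_{n,i}\prec a_n\quad\text{if}\quad \sup_i\|A_{n,i}\|_p=O(n^\epsilon a_n)\ \text{ for all }p>1\text{ and }\epsilon>0 .
\]
This is a moment form of the stochastic domination notation of \cite{EKY}. Such bounds can be added and averaged, and by H\"older's inequality they can be multiplied. They also pass to maxima over at most $n$ indices, because $\|\max_i|A_{n,i}|\|_p\le n^{1/r}\sup_i\|A_{n,i}\|_r$ for every $r\ge p$. We use these rules without comment. For martingale differences $M_1,\dots,M_m$ and $p\ge2$, Burkholder's inequality gives
\begin{equation}\label{burk}
\Big\|\frac1m\sum_{k=1}^mM_k\Big\|_p\le C_p\,m^{-1/2}\max_k\|M_k\|_p .
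\end{equation}

From now on,
\[
x_j=h^{-1}|\Delta_jX|^2,\qquad \wt x_j=h^{-1}|\Delta_j\wt X|^2,\qquad z_j=h^{-1}|\Delta_jw|^2 .
\]
The variable $z_j$ has distribution function $F$ and is independent of $\mathcal F_{t_{j-1}}$. In particular, $z_j\prec1$.

\begin{lemma}\label{mom}
Let $m=m_n\in I_n$. The following estimates are uniform in the indices and in $t$.
\begin{description}
\item[(a)] If $\sup_t(\|\sigma_t\|_p+\|b_t\|_p)<\infty$ for all $p>1$, then
\[
\wt x_j\prec1,\qquad 1_{\{j\notin\fL\}}x_j(1-K_{n,j})\prec n^{-1/2}.
\]
\item[(b)] Assume $[G1]$ {\rm(i), (ii)}. For $0\le i\le n-m$, let $E_i$ be the event that $\fL$ does not meet $\{i+1,\dots,i+m\}$. Then, for $t\in[t_i,t_{i+m}]$ and $i<k\le i+m$,
\[
1_{E_i}(\sigma_t^2-\sigma_{t_i}^2)\prec(m/n)^{1/2},\qquad
1_{E_i}(x_k-\sigma_{t_i}^2z_k)\prec(m/n)^{1/2}.
\]
\item[(c)] For the sample $z_{i+1},\dots,z_{i+m}$, we have $D_z\prec m^{-1/2}$.
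\end{description}
\end{lemma}

\begin{proof}
(a) The Burkholder--Davis--Gundy inequality gives $\Delta_j\wt X\prec h^{1/2}$. For the second bound, use $1-K_{n,j}\le n^{1/2}hx_j$ and the fact that $x_j=\wt x_j$ when $j\notin\fL$.

(b) On $E_i$ we have $\sigma_t-\sigma_{t_i}=\wt\sigma_t-\wt\sigma_{t_i}$ throughout $[t_i,t_{i+m}]$, which gives the first bound. By the locality of stochastic integrals, on $E_i$,
\[
\Delta_kX-\sigma_{t_i}\Delta_kw=\int_{t_{k-1}}^{t_k}b_t\,dt+\int_{t_{k-1}}^{t_k}(\wt\sigma_t-\wt\sigma_{t_i})\,dw_t .
\]
The right-hand side is $\prec h^{1/2}(m/n)^{1/2}$ by the Burkholder--Davis--Gundy inequality. Multiply it by $h^{-1}(\Delta_k\wt X+\sigma_{t_i}\Delta_kw)\prec h^{-1/2}$.

(c) By monotonicity, $D_z\le m^{-1}+\max_{0<l<m}|F_z(F^{-1}(l/m))-l/m|$. Apply (\ref{burk}) to each term of the maximum.
\end{proof}

\subsection{The local-global estimator of spot volatility}

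Let $\kappa_n\ge0$ be an integer with $\ok:=2\kappa_n+1\le n$. The window attached to $j\in I_n$ is
\[
I_{n,j}=\{i_j+1,\dots,i_j+\ok\},\qquad i_j=\min\big\{\max\{j-\kappa_n-1,0\},\,n-\ok\big\}.
\]
Let $\cL=\{j\in I_n;\ I_{n,j}\cap\fL\ne\emptyset\}$. Since $j\in I_{n,j}\subset[j-2\kappa_n,j+2\kappa_n]$, we have
\begin{equation}\label{LL}
\fL\subset\cL,\qquad \#\cL\le2\ok\,\#\fL .
\end{equation}
For $\alpha_0\in(0,1)$, let $\mathcal K_{n,j}$ be the set of $k\in I_{n,j}$ for which the rank of $|\Delta_kX|$ within the window is at most $(1-\alpha_0)\ok$. Ties may be ranked in any way. The local-global realized volatility of \cite{IY2} is
\[
\mathbb L_{n,j}(\alpha_0)=\frac1{q(\alpha_0)\ok}\sum_{k\in\mathcal K_{n,j}}x_kK_{n,k}.
\]
The next result contains \cite[Theorem 3.7]{IY2}.

\begin{theorem}\label{local}
Assume $[G1]$, and let $\kappa_n\sim Bn^{c_0}$ with $B>0$ and $c_0\in(0,1)$. Then, uniformly in $j\in I_n$ and $t\in[t_{i_j},t_{i_j+\ok}]$,
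\[
1_{\{j\notin\cL\}}\big(\mathbb L_{n,j}(\alpha_0)-\sigma_t^2\big)\prec n^{-(1-c_0)/2}+n^{-c_0/2}.
\]
\end{theorem}

\begin{proof}
Let $m=\ok$ and $a=\sigma_{t_{i_j}}^2$. Apply Lemma \ref{filter} on the window $I_{n,j}$, with $\alpha=\alpha_0$, $\theta=0$, $\cB=\emptyset$ and
\[
y_k=x_k/a,\qquad s=\lfloor(1-\alpha_0)m\rfloor,\qquad v_k=y_k1_{\{k\in\mathcal K_{n,j}\}}.
\]
By Lemma \ref{mom} (b), (c) and $[G1]$ (iii), we have $1_{\{j\notin\cL\}}\rho\prec(m/n)^{1/2}+m^{-1/2}$. With sums over $k\in I_{n,j}$,
\[
\mu\big(\mathbb L_{n,j}(\alpha_0)-a\big)
=\frac am\sum_k\big(v_k-\psi(z_k)\big)+\frac am\sum_k\big(\psi(z_k)-\mu\big)-\frac1m\sum_kav_k(1-K_{n,k}).
\]
On $\{j\notin\cL\}$, the three terms are $\prec(m/n)^{1/2}+m^{-1/2}$, by Lemma \ref{filter}, (\ref{burk}) and Lemma \ref{mom} (a), respectively. Lemma \ref{mom} (b) allows us to replace $a$ by $\sigma_t^2$.
\end{proof}

\section{Rate of convergence with a fixed cut-off ratio}\label{s4}

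The remaining two conditions of \cite{IY2} concern the normalization and the number of jumps.

\begin{description}
\item[{[G2]}] (i) $S_{n,j-1}>0$ a.s., and $\sup_{n,j}\|S_{n,j-1}^{-1}\|_p<\infty$ for every $p>1$.

(ii) There are constants $\gamma_0>0$ and $\lambda>0$ such that, for every $p>1$,
\[
\sup_{n,j}\,n^{\gamma_0}\big\|1_{\{j\notin\cL\}}(\sigma_{t_{j-1}}^2-\lambda S_{n,j-1})\big\|_p<\infty .
\]
\item[{[G3]}] There is a constant $\xi\ge0$ such that $\|\#\fL\|_p=O(n^\xi)$ for every $p>1$.
\end{description}

\begin{theorem}\label{main}
Assume $[G1]$ {\rm(i), (ii)}, $[G2]$ and $[G3]$, and let $\alpha\in(0,1)$. Then
\[
|\mathbb V_n(\alpha)-\Theta|+|\mathbb W_n(\alpha)-\Theta|\prec r_n:=n^{-\gamma_0}+n^{\xi-1/2}+\ok n^{\xi-1}.
\]
In particular, if $\xi<\frac12$ and $\kappa_n=O(n^{1/2})$, then
\[
\|\mathbb V_n(\alpha)-\Theta\|_p+\|\mathbb W_n(\alpha)-\Theta\|_p=O(n^{-\beta_0})
\]
for every $p>1$ and every $\beta_0<\min\{\gamma_0,\frac12-\xi\}$.
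\end{theorem}

\begin{proof}
Multiplying all the $S_{n,j-1}$ by a common factor changes neither estimator, so we may take $\lambda=1$. Note that $r_n\ge n^{-1/2}$. Write
\[
S_j=S_{n,j-1},\qquad a_j=\sigma_{t_{j-1}}^2,\qquad y_j=x_j/S_j=V_j^2/h,\qquad\tau=y_{(s_n(\alpha))}.
\]
Let $v_j=y_j1_{\{y_j<\tau\}}$ if $\theta=0$, and $v_j=y_j\wedge\tau$ if $\theta=1$. Then (\ref{v}) holds, and the estimator in question is
\[
\widehat\Theta_n=\mu^{-1}h\sum_{j\in I_n}S_jv_jK_{n,j}.
\]

Apply Lemma \ref{filter} with $m=n$, $s=s_n(\alpha)$ and $\cB=\cL$. By $[G2]$ and Lemma \ref{mom} (b), the latter used for a single increment,
\[
1_{\{j\notin\cL\}}(y_j-z_j)=1_{\{j\notin\cL\}}S_j^{-1}\big\{(x_j-a_jz_j)+(a_j-S_j)z_j\big\}\prec r_n .
\]
Also $\#\cL/n\prec r_n$ by (\ref{LL}) and $[G3]$, and $D_z\prec n^{-1/2}$ by Lemma \ref{mom} (c). Hence $\rho\prec r_n$, and
\begin{equation}\label{key}
h\sum_{j\notin\cL}|v_j-\psi(z_j)|\prec r_n .
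\end{equation}

Put $e_j=S_jv_jK_{n,j}-a_j\psi(z_j)$ and $d_j=h^{-1}\int_{t_{j-1}}^{t_j}(a_j-\sigma_t^2)\,dt$. Then
\begin{equation}\label{dec}
\mu(\widehat\Theta_n-\Theta)
=h\sum_{j\notin\cL}e_j+h\sum_{j\in\cL}e_j+h\sum_{j\in I_n}a_j\big(\psi(z_j)-\mu\big)+\mu h\sum_{j\in I_n}d_j .
\end{equation}
We show that each of the four terms is $\prec r_n$.

For the first term, $0\le v_j\le y_j$ gives
\[
|e_j|\le a_j|v_j-\psi(z_j)|+|S_j-a_j|\,y_j+x_j(1-K_{n,j}).
\]
For $j\notin\cL$, we have $y_j=\wt x_j/S_j$, and $\wt x_j/S_j\prec1$. The three contributions are therefore $\prec r_n$, by (\ref{key}) with $\max_ja_j\prec1$, by $[G2]$, and by Lemma \ref{mom} (a), respectively.

For the second term, $hS_jv_jK_{n,j}\le|\Delta_jX|^2K_{n,j}\le n^{-1/2}1_{\{j\in\fL\}}+h\wt x_j$ and $0\le\psi\le c$. Thus
\[
h\sum_{j\in\cL}|e_j|\le n^{-1/2}\#\fL+h\,\#\cL\,\max_j(\wt x_j+ca_j)\prec r_n .
\]

The third term is a sum of martingale differences, and is $\prec n^{-1/2}$ by (\ref{burk}).

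For the fourth term, $d_j\prec1$, and $1_{\{j\notin\fL\}}d_j\prec n^{-1/2}$ by Lemma \ref{mom} (b). So
\[
h\sum_{j\in I_n}|d_j|\le T\max_{j\notin\fL}|d_j|+h\,\#\fL\,\max_j|d_j|\prec n^{-1/2}+n^{\xi-1}.
\]
This proves the first assertion. The second follows because $\ok n^{\xi-1}=O(n^{\xi-1/2})$ when $\kappa_n=O(n^{1/2})$.
\end{proof}

\begin{remark}
The second assertion is the content of \cite[Theorems 4.11 and 4.12]{IY2}. Condition $[G1]$ (iii), which is assumed there, was not needed.
\end{remark}

\section{Asymptotic mixed normality with a moving threshold}\label{s5}

In this section, as in \cite[Section 5]{IY2}, only $J$ may depend on $n$, and $\sigma$ may have infinitely many jumps. Fix $\delta_0\in(0,\frac14)$, $\delta_1\in(0,\frac12)$ and $B,B_0>0$, and set
\[
s_n=n-\lfloor Bn^{\delta_1}\rfloor,\qquad H_{n,j}=1_{\{|\Delta_jX|<B_0n^{-1/4-\delta_0}\}}.
\]
Given random variables $\mathfrak S_{n,j-1}\ge0$, redefine $V_j=\mathfrak S_{n,j-1}^{-1/2}|\Delta_jX|$, with $V_j=0$ if $\mathfrak S_{n,j-1}=0$. The estimators with a moving threshold are
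\begin{align*}
{\bf G}_n&=q_n^{-1}\sum_{j\in I_n}|\Delta_jX|^2\,1_{\{V_j<V_{(s_n)}\}}H_{n,j},\\
{\bf W}_n&=q_n^{-1}\sum_{j\in I_n}\big\{|\Delta_jX|\wedge\big(\mathfrak S_{n,j-1}^{1/2}V_{(s_n)}\big)\big\}^2H_{n,j}.
\end{align*}
For ${\bf W}_n$, the $\mathfrak S_{n,j-1}$ are required to be positive. The conditions are as follows.

\begin{description}
\item[{[G1$^o$]}] $\sup_t(\|\sigma_t\|_p+\|b_t\|_p)<\infty$ for every $p>1$.
\item[{[G2$^o$]}] The numbers $q_n$ are positive, and $q_n=1+o(n^{-1/2})$.
\item[{[G3$^o$]}] There is a constant $\xi\ge0$ such that $\Lambda_n=\#\{j;\ \Delta_jJ\ne0\}$ satisfies $\|\Lambda_n\|_p=O(n^\xi)$ for every $p>1$.
\end{description}

Let $\Gamma=2T\int_0^T\sigma_t^4\,dt$, take $\zeta$ independent of $\mathcal F$ on an extension of the space, and write $\to^{d_s}$ for $\mathcal F$-stable convergence. The next lemma involves no filter and is classical; see Jacod and Protter \cite{JP}. For completeness we prove it, by the standard device of freezing the coefficients.

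\begin{lemma}\label{clt}
Under $[G1^o]$, we have $n^{1/2}\big(\sum_j|\Delta_j\wt X|^2-\Theta\big)\to^{d_s}\Gamma^{1/2}\zeta$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $Q_n(f)$, a quadratic form in $f=(b,\sigma)$. Let $|f|$ be the norm of $f$ in $L^4(P\times dt)$, and put $M=\int\sigma\,dw$ and $A=\int b\,dt$. The variables $|\Delta_jM|^2-\int_{t_{j-1}}^{t_j}\sigma_t^2dt$ are orthogonal, with second moments at most $ChE\int_{t_{j-1}}^{t_j}\sigma_t^4dt$. Moreover, $E\sum_j|\Delta_jM|^2\le C|f|^2$ and $E\sum_j|\Delta_jA|^2\le Ch|f|^2$. By the Cauchy--Schwarz inequality, $E|Q_n(f)|\le C|f|^2$, with $C$ depending only on $T$. Polarization gives
\[
\sup_nE|Q_n(f)-Q_n(g)|\le C\,|f-g|\,|f+g| .
\]
Let $u_i=iT/\ell$, and let $f^\ell$ equal $f_{u_{i-1}}$ on $[u_{i-1},u_i)$. The c\`adl\`ag property and $[G1^o]$ give $|f^\ell-f|\to0$ as $\ell\to\infty$. Hence the corresponding variances $\Gamma^\ell$ converge to $\Gamma$ in $L^1$, and it suffices to prove the lemma for $f^\ell$ with $\ell$ fixed.

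For $f^\ell$, the drift terms and the at most $\ell$ sampling intervals that straddle some $u_i$ contribute $O_P(n^{-1/2})$. Therefore
\[
Q_n(f^\ell)=\sum_{i=1}^\ell\sigma_{u_{i-1}}^2\zeta_{n,i}+O_P(n^{-1/2}),\qquad
\zeta_{n,i}=n^{1/2}h\sum_{j:\,(t_{j-1},t_j]\subset(u_{i-1},u_i]}(z_j-1).
\]
The variable $z_j-1$ is uncorrelated with $\Delta_jw$. By the Lindeberg central limit theorem, the $\zeta_{n,i}$ converge, jointly with any finitely many values of $w$, to independent $N(0,2T^2/\ell)$ variables that are independent of $w$. A density argument makes this convergence stable for the $\sigma$-field generated by $w$. The $\zeta_{n,i}$ are measurable for that $\sigma$-field, so conditioning on it extends the stability to $\mathcal F$. The limit of $Q_n(f^\ell)$ is thus conditionally centered normal, with variance $\sum_i\sigma_{u_{i-1}}^4\,2T^2/\ell=\Gamma^\ell$.
\end{proof}

\begin{theorem}\label{moving}
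Assume $[G1^o]$, $[G2^o]$ and $[G3^o]$ with $\xi<2\delta_0$. Let $U_{n,j}$ be random variables such that
\[
0\le U_{n,j}\le|\Delta_jX|^2,\qquad \Lambda_n':=\#\{j;\ U_{n,j}\ne|\Delta_jX|^2\}=O_P(n^{\delta_1}).
\]
Then
\[
n^{1/2}\Big(q_n^{-1}\sum_{j\in I_n}U_{n,j}H_{n,j}-\Theta\Big)\to^{d_s}\Gamma^{1/2}\zeta .
\]
In particular, $n^{1/2}({\bf W}_n-\Theta)\to^{d_s}\Gamma^{1/2}\zeta$. The same holds for ${\bf G}_n$ provided that
\begin{equation}\label{ties}
\#\{j;\ V_j=V_{(s_n)}\}=O_P(n^{\delta_1}).
\end{equation}
\end{theorem}

\begin{proof}
Let $R_n=\max_j|\Delta_j\wt X|^2$ and $\epsilon_n=B_0^2n^{-1/2-2\delta_0}$. By Lemma \ref{mom} (a), $R_n\prec n^{-1}$. Since $\delta_0<\frac14$, it follows that $P[R_n<\epsilon_n]\to1$.

On that event, compare $U_{n,j}H_{n,j}$ with $|\Delta_j\wt X|^2$. If $\Delta_jJ\ne0$, both lie in $[0,\epsilon_n]$. If $\Delta_jJ=0$, both lie in $[0,R_n]$, and they are equal unless $U_{n,j}\ne|\Delta_jX|^2$. Hence
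\[
\Big|\sum_jU_{n,j}H_{n,j}-\sum_j|\Delta_j\wt X|^2\Big|\le\Lambda_n\epsilon_n+\Lambda_n'R_n=o_P(n^{-1/2}),
\]
because $\xi<2\delta_0$ and $\delta_1<\frac12$. The first assertion now follows from Lemma \ref{clt} and $[G2^o]$.

Winsorization alters only the indices with $V_j>V_{(s_n)}$, and there are at most $Bn^{\delta_1}$ of them. Trimming alters these and, in addition, at most those counted in (\ref{ties}).
\end{proof}

\begin{remark}
Theorem \ref{moving} contains \cite[Theorems 5.5 and 5.9]{IY2}; for the latter, take $U_{n,j}=|\Delta_jX|^21_{\{j\in\mathcal M_n\}}$, where $\mathcal M_n$ is the set of retained indices. The result for ${\bf G}_n$ is stated in \cite[Theorem 5.4]{IY2} without (\ref{ties}). It is deduced there from Theorem 5.9, whose hypothesis on the number of discarded indices implies (\ref{ties}). Some restriction on ties is necessary: if $X=w$ and $\mathfrak S_{n,j-1}=|\Delta_jw|^2$, then every $V_j$ equals $1$, and ${\bf G}_n=0$.
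\end{remark}

\section{Constant volatility and concluding remarks}\label{s6}

Suppose that $\sigma_t\equiv\sigma_0$ and that $[G1]$ and $[G3]$ hold. The estimators computed without normalization coincide with those for $S_{n,j-1}=\sigma_0^2$. This choice satisfies $[G2]$ with $\gamma_0=\frac12$ and $\kappa_n=0$. Theorem \ref{main} then gives the rate $O(n^{-\beta_0})$ for every $\beta_0<\frac12-\xi$, which recovers \cite[Theorem 6.1]{IY2}.

For general $\sigma$, Theorem \ref{local} supplies $[G2]$ (ii). If $\sigma^2$ has a known positive lower bound, truncating $\mathbb L_{n,j}(\alpha_0)$ from below at that bound gives $[G2]$ (i) as well, as observed in \cite[Remark 4.1]{IY2}. We have not revisited the local minimum realized volatility of \cite[Section 3.3]{IY2}, which does not use the global filter, or the simulations of that paper.

\end{document}
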